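\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,slashed,stmaryrd,cite}
\allowdisplaybreaks
\newcommand{\e}{\varepsilon}
\newcommand{\s}[1]{\slashed{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\T}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}{{\rm tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ht}{\widetilde H}
\newcommand{\ox}{\otimes}
\newcommand{\tx}{\,\widetilde\otimes\,}

\begin{document}

\begin{center}
{\Large\bf Two-loop Matching of the Type-I Seesaw Model:\\[1mm] Twenty Dimension-six Operators Absent at One Loop}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Through one loop, the type-I seesaw model generates 31 of the 59 baryon-number-conserving dimension-six operators of the Standard Model Effective Field Theory. We show that twenty more arise at two loops, and derive their Wilson coefficients in closed form, including the finite terms, for arbitrary Yukawa matrices and heavy-neutrino masses. They are the triple-$W$ operator, the six quark dipoles, the right-handed charged current and all twelve remaining four-fermion operators. Apart from the six CP-odd bosonic operators, this leaves only $\Op_G$ and $\Op_{HG}$, which need at least three loops. We find that the right-handed quark current carries a finite CP-violating phase of leptonic origin.
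\end{abstract}

\section{Introduction}

Neutrino masses show that the Standard Model (SM) must be extended. If the new particles are heavy, their effects are described by the Standard Model Effective Field Theory (SMEFT)~\cite{Warsaw}, whose Wilson coefficients are fixed by matching. The simplest such extension is the type-I seesaw model~\cite{seesaw}.

Its tree-level matching was given in Ref.~\cite{Broncano}. Zhang and Zhou~\cite{ZZ} completed the one-loop matching through dimension six and found 31 operators of the Warsaw basis. Related one-loop calculations appear in Refs.~\cite{ZZdip,oneloop}, and the running below the seesaw scale in Ref.~\cite{WZZ}. The one-loop renormalization-group equations (RGEs) of the SMEFT~\cite{RGE} have since been extended to two loops~\cite{RGE5,RGE6}. Methods for two-loop matching have also been developed~\cite{twoloop}, and two-loop SMEFT coefficients are known, for example, for a scalar singlet~\cite{Haisch}. For the 28 operators missing from Ref.~\cite{ZZ}, the RGEs determine the logarithms of the seesaw scale but not the boundary values. To our knowledge these have not been computed.

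In this paper we compute the complete two-loop coefficients of the twenty operators in the first three rows of Table~\ref{tab:ops}, and show that five others vanish at this order. We do not treat the three CP-odd electroweak operators in the last row, or the two-loop corrections to the 31 known coefficients.

\begin{table}[h]
\centering
\renewcommand\arraystretch{1.3}
\begin{tabular}{l|l}
\hline\hline
Operators absent at one loop & At two loops\\ \hline
$\Op_W$, $\Op_{Hud}$, $\Op_{uG}$, $\Op_{uW}$, $\Op_{uB}$, $\Op_{dG}$, $\Op_{dW}$, $\Op_{dB}$ & generated\\
$\Op_{qq}^{(1)}$, $\Op_{qq}^{(3)}$, $\Op_{uu}$, $\Op_{dd}$, $\Op_{ud}^{(1)}$, $\Op_{ud}^{(8)}$, $\Op_{quqd}^{(8)}$ & generated\\
$\Op_{ee}$, $\Op_{eu}$, $\Op_{ed}$, $\Op_{qe}$, $\Op_{\ell equ}^{(3)}$ & generated\\ \hline
$\Op_G$, $\Op_{HG}$, $\Op_{\widetilde G}$, $\Op_{H\widetilde G}$, $\Op_{\widetilde W}$ & zero\\
$\Op_{H\widetilde W}$, $\Op_{H\widetilde B}$, $\Op_{H\widetilde WB}$ & not considered\\
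\hline\hline
\end{tabular}
\caption{The 28 operators, named as in Ref.~\cite{Warsaw}, that are not induced through one loop.}
\label{tab:ops}
\end{table}

The calculation can be done analytically because the heavy neutrinos are gauge singlets. External momenta and gauge fields then flow along massless lines only, and every graph with one heavy propagator is a rational function of the dimension times one master integral. We use the expansion by regions~\cite{regions,twoloop} and standard background-field techniques~\cite{NSVZ,vdV}.

Section~\ref{sec:frame} sets up the method, and Sec.~\ref{sec:model} introduces the model and classifies the graphs. They are evaluated in Sec.~\ref{sec:green}. The Warsaw-basis coefficients are given in Sec.~\ref{sec:warsaw}, and Sec.~\ref{sec:sum} is a summary.

\section{Matching at Two Loops}\label{sec:frame}

\subsection{Hard integrals}

The bare effective Lagrangian is the hard region of the one-light-particle-irreducible graphs, in which the integrand is expanded in all light scales~\cite{twoloop}. We work in $d=4-2\e$ dimensions and write $\delta=d(d+2)$. Each vertex equals its coefficient in the Lagrangian. The scalar, fermion and vector propagators are $G=-1/p^2$, $S=-1/(\s p-m)$ and $g_{\mu\nu}/p^2$. Each loop gives $\int_k=-16\pi^2{\rm i}\,\bar\mu^{2\e}\int{\rm d}^dk/(2\pi)^d$, with $\bar\mu^2=\mu^2e^{\gamma_{\rm E}}/4\pi$. An overall factor $(16\pi^2)^{-2}$ is omitted from all two-loop coefficients.

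Let the three lines of a two-loop graph carry momenta $k$, $l$, $q$, with one propagator of mass $M$ on the line $k$. Define
\begin{equation}
x=l^2,\quad z=q^2,\quad \Lambda=xz-(l\cdot q)^2,\quad \rho=\frac{\Lambda}{(d-1)z},\quad L=\ln\frac{\mu^2}{M^2},\quad \LL=L^2+\frac{\pi^2}{3}.
\end{equation}
Any other power of $k^2$ may be replaced by that of $M^2$, since the difference is scaleless. We set $M=1$ and define $I$, $K$ and $\av{\cdots}$ by
\begin{equation}
I=\int_k\frac1{k^2-1}=\frac{c_1e^{\e L}}{\e(1-\e)},\qquad
\int_k\int_q\frac{F(x,z)}{k^2-1}=K\av F,\qquad K=\frac{c_2e^{2\e L}}{2\e^2(1-\e)},
\end{equation}
where $c_1=e^{\gamma_{\rm E}\e}\Gamma(1+\e)$ and $c_2=e^{2\gamma_{\rm E}\e}\Gamma(1+\e)\Gamma(1-\e)\Gamma(1+2\e)$. Doing the massless loop first gives, for $\av{b\,c}\equiv\av{x^{-b}z^{-c}}=\av{c\,b}$,
\begin{equation}\label{eq:rec}
\av{11}=\frac1{1-2\e},\qquad \av{b+1\;c}=\frac{(b+c-d/2)(d-b-c-1)}{b\,(d/2-b-1)}\av{b\,c},
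\end{equation}
and $\av{b\,c}=0$ if $b\le0$ or $c\le0$. In particular, $\lambda_{bc}\equiv\av{\Lambda x^{-b}z^{-c}}/(d-1)$ takes the values
\begin{gather}
\lambda_{13}=-\frac{1-\e}{4(1-2\e)},\qquad \lambda_{22}=\frac{\e}{2(1-2\e)},\qquad \lambda_{14}=\frac{1-\e}{12},\nonumber\\
\lambda_{23}=-\frac{1+\e}4,\qquad \lambda_{33}=-\frac{(1+\e)(2+\e)}4.
\end{gather}
A one-loop form factor $F(z)$ will be specified by its integrand under $\int_k(k^2-1)^{-1}$. A prime denotes the derivative of the integrated function. It is removed by partial integration:
\begin{equation}\label{eq:ibp}
\av{F'/z^n}=(n-1+\e)\av{F/z^{n+1}}.
\end{equation}

\subsection{Renormalization}

Our operators vanish at tree level and at one loop, so the counterterms of the full theory do not contribute to them. Let a bare two-loop coefficient be $Kh(\e)$. When $p=l$ or $p=q$ is soft, the integral contains a term $Is(\e)\int_p1/p^4$. This is a loop of the effective theory with a one-loop operator inserted. The region of soft $k$ is scaleless.

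To find $s$, one averages over $k$ in $d$ dimensions, which retains the necessary $\mathcal O(\e)$ terms of the one-loop operator~\cite{twoloop}. The algebra of the soft loop is then done in four dimensions, which gives the minimal counterterm $-Is/\e$. The $\overline{\rm MS}$ coefficient $f$ is therefore the finite part of $Kh+Is/\e$. With $h=\sum h_n\e^n$ and $s=\sum s_n\e^n$, the poles $L/\e$ cancel only if $s_0=-h_0$, and then
\begin{equation}\label{eq:ren}
f(L)=\tfrac12h_0(\LL-1)+(h_1+s_1)L+\tfrac12(h_1+h_2)+s_1+s_2 .
\end{equation}

We take $\gamma_5$ to anticommute and use the equations of motion (EOMs) in $d$ dimensions. Evanescent operators are defined by the four-dimensional identities without $\mathcal O(\e)$ terms. One $\gamma_5$-odd trace contributes, and its prescription is given in Sec.~\ref{sec:dip}.

\subsection{Background gauge fields}

As in Ref.~\cite{ZZ}, $P_\mu={\rm i}D_\mu={\rm i}\partial_\mu+A_\mu$, where $A_\mu$ includes couplings and generators. We write $f_{\mu\nu}=[P_\mu,P_\nu]={\rm i}F_{\mu\nu}$, $\F=\frac12\sigma^{\mu\nu}F_{\mu\nu}=\s P^2-P^2$ and $j_\mu=D^\nu F_{\mu\nu}$. The generators acting on a field $\psi$, multiplied by their couplings, are $t_\psi$. For two vectors, $u\wedge v=\frac12[\s u,\s v]$.

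The symbol $W_O(p)$ of a covariant operator $O$ is the Fourier transform of its kernel with the straight Wilson line removed. For a transverse field of momentum $r$, its linear term is the vertex between $p\mp r/2$ minus $A^\mu\int_{-1/2}^{1/2}{\rm d}u\,\partial_\mu O(p+ur)$. Expanding to order $r^2$, with $j=r^2A$, gives
\begin{align}
\Delta W_{g(P^2)}&=\tfrac13g''(p^2)\,p\cdot j,\nonumber\\
\Delta W_S&=\frac{\{\F,\s p\}}{2p^4}+\frac{2}{3p^6}\Big[p^2\s j-(p\cdot j)\s p+(p\cdot r)\big((p\cdot A)\s r-(p\cdot r)\s A\big)\Big].\label{eq:symbols}
\end{align}

For a fermion self-energy, the flow of charge can be split into paths from the incoming to the outgoing fermion. On each path we route the external momentum and replace it by $P$ in the ordered product of propagators. The terms of third order are
\begin{equation}\label{eq:words}
\alpha\{\s P,P^2\}+\beta P_\nu\s PP^\nu+\gamma\s P^3=\sigma_0\s P^3+\tfrac12(\gamma-\sigma_0)\{\F,\s P\}-\tfrac12\beta\s j,\qquad \sigma_0=2\alpha+\beta+\gamma .
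\end{equation}
Thus $\beta$ is also the coefficient of $(p_1\cdot p_2)\s A$ between on-shell spinors with $p_i\cdot A=0$. Throughout, $p_1$ is the incoming and $p_2$ the outgoing fermion momentum.

\section{The Type-I Seesaw Model}\label{sec:model}

With left-handed $Q,\ell$ and right-handed $U,D,E,N$, the Yukawa and mass terms are
\begin{equation}
-\mathcal L\supset\overline QY_u\Ht U+\overline QY_dHD+\overline\ell Y_lHE+\overline\ell Y_\nu\Ht N+\tfrac12\overline{N^c}MN+{\rm h.c.},
\end{equation}
where $M={\rm diag}(M_i)$. Let $L_i=\ln(\mu^2/M_i^2)$, $X_f=Y_fY_f^\dagger$, $X'_f=Y_f^\dagger Y_f$ and $X_\pm=X_u\pm X_d$. For a function $f(L)$ define
\begin{equation}
\widehat f_{\alpha\beta}=\sum_i(Y_\nu)_{\alpha i}\frac{f(L_i)}{M_i^2}(Y_\nu^\dagger)_{i\beta},\qquad \T f=\tr\widehat f,\qquad a=\T1=\tr\big(Y_\nu M^{-2}Y_\nu^\dagger\big).
\end{equation}

\subsection{Two-loop graphs}

At dimension six, graphs that are reducible in $N$ contribute only to the tree-level operator $(\overline\ell\Ht){\rm i}\s\partial(\Ht^\dagger\ell)$. In all other graphs, $N$ lies on a closed lepton loop or on an open lepton line.

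A closed lepton loop has exactly two hard boson legs at two loops. For the twenty operators there are three possibilities:
\begin{itemize}
\item two hard Higgs legs and no soft one, which is a dressed Higgs propagator;
\item one soft Higgs, one hard Higgs and one hard gauge boson, which contributes to the dipoles and to $\Op_{Hud}$;
\item two soft and two hard Higgs legs, which contributes only to $\Op_{Hud}$.
\end{itemize}
Open lepton lines matter only for the five operators that contain $E$.

A purely bosonic graph with external gluons needs both a quark loop and a lepton loop, joined by at least two bosons. The four gluonic operators in Table~\ref{tab:ops} therefore need at least three loops.

\subsection{The lepton loop}

Omitting the factor $(Y_\nu^\dagger Y_\nu)_{ii}$, the lepton loop gives $\Ht^\dagger\Pi\Ht$ with
\begin{equation}
\Pi=-\tr\big[P_{\rm L}(\s k+\s P)^{-1}\s k\big].
\end{equation}
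At zero field, $\Pi(z)=-2\,l\cdot k/x$ with $l=k+q$. The correction to the Higgs propagator is $\cG=\Pi/z^2$.

Inserting Eq.~\eqref{eq:symbols} gives $\Delta W_\Pi=w\,q\cdot j$, with $w=-\frac43(d-2)\rho/x^3$. To this order, therefore, $\Pi=\Pi(P^2)+\kappa\,q\cdot j$ with $\kappa=w-\Pi''/3$.

When one Higgs leg is soft, we use instead the exact decomposition
\begin{equation}\label{eq:theta}
\Pi=\Pi(P^2)+\Theta^\mu P_\mu,\qquad \Theta^\mu=\tr\big[P_{\rm L}(\s k+\s P)^{-1}\gamma^\mu\big]-\zeta(P^2)P^\mu,\qquad\zeta=\frac{\Pi(z)-\Pi(0)}z .
\end{equation}
Let the soft field $\phi$ obey $P^2\phi=0$ and absorb a hard gauge boson $V$. The vertex from $\Pi(P^2)$ is then $\zeta(P^2)$ times the tree vertex. The insertion on the adjacent hard propagator is $-\Pi(P^2)/P^2$ times the same vertex. Their sum is proportional to $\Pi(0)$ and leaves a scaleless integral. Only $\Theta^\mu P_\mu\phi$ survives, and $\Theta^\mu$ vanishes at zero field. To first order in the soft momentum $p$,
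\begin{equation}\label{eq:tau}
\Theta\cdot p=\tau\,V\cdot p_\perp,\qquad p_\perp=p-\frac{q\cdot p}{z}\,q,\qquad \tau=\frac{2\,l\cdot k-4\rho}{x}-\zeta .
\end{equation}

Equations~\eqref{eq:rec} and \eqref{eq:ibp} now give the moments
\begin{align}
\cP&=\av{\Pi/z^4}=-\tfrac23\e(1-\e),&\cB&=\av{l\cdot k/(x^4z)}=-\tfrac13\e(2+\e),\nonumber\\
\mathcal W&=\av{w/z^2}=\tfrac23(1-\e^2)(2+\e),&\mathcal K&=\av{\kappa/z^2}=\tfrac29(1-\e^2)(2+\e)(3+\e),\nonumber\\
\cT&=\av{\tau/z^3}=\tfrac23(1-\e^2).&&
\end{align}
Note that $\e K\cP\to-1/3$. For the soft limits we need the Taylor coefficients $\Pi\supset I\pi_4z^2$, $\kappa\supset I\kappa_0$ and $\tau\supset I\kappa_0z$, where
\begin{equation}
\pi_4=8\e(1-\e)/\delta,\qquad\kappa_0=-16(1-\e)/\delta .
\end{equation}

\section{Green's Basis}\label{sec:green}

We now find $h$ and $s$ for each structure, keeping only the terms that feed the twenty operators. The renormalized functions are collected in Table~\ref{tab:f}.

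\subsection{$X^3$ and $X^2D^2$}

The only graph is $\int_q\tr(W_GW_\Pi)$, in which the Wilson lines cancel. Neither symbol has a term of dimension one or two. We thus need Eq.~\eqref{eq:symbols} and the traced dimension-six terms of $W_G$ and $W_S$, averaged over directions.

Take $A_\mu$ to be constant matrices, so that the traced symbol is $\tr[e^{-A\cdot\partial}O(l+A)]$, and drop all words containing $A_\mu A^\mu$. Two invariants remain:
\begin{equation}
T_1=\tr(A_\nu A_\mu A^\nu A_\rho A^\mu A^\rho),\qquad T_2=\tr(A_\mu A_\nu A_\rho A^\mu A^\nu A^\rho).
\end{equation}
They suffice, because $\tr j^2=4T_1$ and $\tr f^3=3T_1-T_2$. The pairing of the six letters in $T_2$ is $(14)(25)(36)$. Those in $T_1$ are $(13)(25)(46)$, $(15)(24)(36)$ and $(14)(26)(35)$. The coefficient of a pairing is found by giving its three pairs three distinct directions.

Write the denominators as $\int{\rm d}t\,e^{-tx}$, with $\sigma=2t$. A letter from the Wilson line carries $v=-\partial$, and a letter from the denominator carries $u=-\sigma l$. In each direction, acting on the Gaussian, $vv=\xi$, $vu=-\xi$ and $uu=\xi+\sigma$. A pairing in $-W_G$ therefore has the coefficient
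\begin{equation}
\frac1{720}\sum_{m=0}^6(-1)^m\binom6m\xi^{3-n_m}(\xi+\sigma)^{n_m},
\end{equation}
where $n_m$ counts the pairs among the last $6-m$ letters. Multiplied by 720, the totals are
\begin{equation}
\Phi_2=\sigma^3-3\xi\sigma^2+6\xi^2\sigma,\qquad\Phi_1=3\sigma^3-9\xi\sigma^2-2\xi^2\sigma .
\end{equation}

For the fermion we expand $-\frac14\tr\big[\s v\,e^{v\cdot A}(\s l+\s A)e^{u\cdot A-t\s A\s A}\big]$ by the same rules. We sort the terms by the number of pairs contracted in the Dirac trace, again multiplied by 720:
\begin{equation}
\renewcommand\arraystretch{1.2}
\begin{array}{c|l|l}
&T_2&T_1\\\hline
0&-v^2\Phi_2/\sigma+6\xi\sigma^2-24\xi^2\sigma&-v^2\Phi_1/\sigma+18\xi\sigma^2+8\xi^2\sigma\\
1&-60\xi\sigma^2+90\xi^2\sigma&60\xi\sigma^2-30\xi^2\sigma\\
2&15v^2\sigma(\sigma-\xi)+60\xi\sigma^2&-15v^2\sigma(\sigma-\xi)-240\xi\sigma^2\\
3&-15v^2\sigma^2&45v^2\sigma^2
\end{array}
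\end{equation}
The sum of a column, times $\s v/(720v^2)$, is the corresponding coefficient in $W_S$. Averaging gives $\xi\to\partial^2/d$ and $\xi^2\to\partial^4/\delta$. Using $\sigma^n\to2^nn!/x^{n+1}$ and $\partial^2x^{-n}=2n(2n+2-d)x^{-n-1}$, we find
\begin{equation}\label{eq:Omega}
\tr W_G=-\frac{2\Omega}{x^4},\qquad\tr W_S=\frac{\Omega\,\s l}{x^4},\qquad\Omega=\frac{d-6}{3\delta}\big[(d-2)\tr j^2-(d-4)\tr f^3\big].
\end{equation}

The graph is thus $K\big[-2(\cP+\cB)\Omega-\frac2{3d}\mathcal W\,\tr j^2\big]$. The $f^3$ term is finite, and
\begin{equation}\label{eq:gauge}
\mathcal L=-\tfrac2{27}a\,\tr f^3+\T{f_j}\tr j^2,\qquad h_j=-\frac{8(1-\e^2)(6+5\e-2\e^2)}{9\delta},\qquad s_j=-\frac{\kappa_0}6+\frac8{3\delta}.
\end{equation}
The two terms of $s_j$ come from soft $q$ and soft $l$. For a doublet of hypercharge $-1/2$, $\tr f^3=g_2^3\Op_W/4$ and $\tr j^2=\frac12g_1^2(\partial^\nu B_{\mu\nu})^2+\frac12g_2^2(D^\nu W^I_{\mu\nu})^2$.

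The $\gamma_5$-odd trace changes sign when a word is reversed, whereas a trace of six SU(2) generators does not. Hence $C_{\widetilde W}=0$.

\subsection{$\psi^2D^3$ and $\psi^2XD$}

Consider the self-energy of $\psi$ with a dressed Higgs and an internal fermion $\psi'$. The path through $\psi'$ gives $\av{\cG(\s q\s P)^3\s q/z^4}$. In the notation of Eq.~\eqref{eq:words},
\begin{equation}
\beta=-\frac{4\cP}{d+2},\qquad\gamma=\frac{d-4}d\cP,\qquad\sigma_0=\frac{(d-2)(d-4)}\delta\cP .
\end{equation}
The path through the Higgs gives $\av{(\s q/z)[\cG((q+P)^2)+\kappa\,q\cdot j/z^2]}$. It has the same $\sigma_0$, with $\gamma=0$ and $-\beta/2=\mathcal K/d-2\av{z\cG'''}/(3\delta)$. Therefore
\begin{gather}
\mathcal L=\sum_{\psi'}\overline\psi\,YY^\dagger\Big[\frac a{18}\s P^3+\frac a{36}\{3\F_{\psi'}-\F_\psi,\s P\}+\T{f_\psi}\s j_{\psi'}+\T{f_\phi}(\s j_\psi-\s j_{\psi'})\Big]\psi,\label{eq:two}\\
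h_\psi=\frac{\cP}{3-\e},\quad s_\psi=\frac{\pi_4}3,\qquad h_\phi=\frac{\mathcal K}d-\frac{\e(1-\e)\cP}{6(3-\e)},\quad s_\phi=\frac{\kappa_0}4-\frac2{3d}.
\end{gather}
Here $Y$ is the coupling of $\overline\psi$ to $\psi'$. For a singlet $\psi$ the sum runs over both components of the doublet $\psi'$.

For $\psi=E$, the line can also run through $E\to\ell\to N\to\ell\to E$, with the two Higgs propagators nested or crossed. The isospin factors are $2$ and $-2$. With $k=l+q$, the integrands at zero external momentum are
\begin{equation}\label{eq:open}
-\frac{2\s n}{x^3z}+\frac{2\s c}{x^2z^2},\qquad\s n=\s l\s k\s l=(1-z)\s l-x\s q,\qquad\s c=\s l\s k\s q=x\s q+z\s l .
\end{equation}
Each charged line carries half the hypercharge of $E$. For any vector $v$ write $v_{1,2}=2v\cdot p_{1,2}$ and $v_A=2v\cdot A$. Let $m=q/z-l/x$, and let $\s l\,b(x)$ be the self-energy of $\ell$, so that $b=l\cdot k/(xz)$. The terms of the on-shell vertex that are bilinear in $p_1$ and $p_2$, with mirror graphs included, are
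\begin{equation*}
\renewcommand\arraystretch{1.9}
\begin{array}{l|l|l|l}
\text{gauge field on}&\text{integrand}&\beta&\text{soft term}\\\hline
\text{outer }H&-\dfrac{2\s n\,l_Al_1l_2}{x^6z}&-\dfrac{16\cB}\delta&-\dfrac{16\e}{3\delta}\\
\text{nested }\ell&-\dfrac{4\s l\s A\s l\,l_1l_2}{x^3}\,(b/x)'&\dfrac{16\e\cB}{d+2}&0\\
\text{inner }H&-\dfrac{2\s n\,q_Am_1m_2}{x^3z^2}&-\dfrac{8(6-3\e-19\e^2+4\e^4)}{3\delta}&\dfrac8\delta+\dfrac{4(d-3)}{3d}\\
\text{crossed }H&-\dfrac{4\s c\,l_Al_2m_1}{x^4z^2}&-\dfrac{16\e(1-\e)(2+\e)}\delta&\dfrac{8\e}{3d}\\
\text{crossed }\ell&4q_1\Big[\dfrac{l_2\s l\s A\s q}{x^3z^3}-\dfrac{q_2\s q\s A\s q}{xz^5}\Big]&-\dfrac{8\e(1-\e)(2+\e)}{d+2}&\dfrac{16\e}{3d}
\end{array}
\end{equation*}
The tensor averages follow from the coefficient of $g^{\alpha\beta}g^{\mu\nu}$ in $u^\alpha u'^\beta v^\mu v'^\nu$, which is
\begin{equation}
\frac{(d+1)(u\cdot u')(v\cdot v')-(u\cdot v)(u'\cdot v')-(u\cdot v')(u'\cdot v)}{(d-1)\delta}.
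\end{equation}
Multiplying the column sums by $-1/4$ gives $\mathcal L=\overline E\,Y_l^\dagger\widehat f_EY_l\,\s j_EE$, with
\begin{equation}
h_E=(2+\e)\Big[\frac{2(3-5\e)}{3\delta}+\frac{2\e(1-\e)}d\Big],\qquad s_E=-\frac{2(3-2\e)}{3\delta}-\frac{1+4\e}{3d}.
\end{equation}

\subsection{Four-fermion vector operators}

A soft fermion current inserts $q\cdot(\cJ_0+\cJ^I\tau^I)/z$ into a Higgs line of momentum $q$, where
\begin{equation}
\cJ_0^\mu=-\tfrac12\overline Q\gamma^\mu X_-Q+\overline U\gamma^\mu X'_uU-\overline D\gamma^\mu X'_dD-\overline E\gamma^\mu X'_lE,\qquad\cJ^{I\mu}=\tfrac12\overline Q\gamma^\mu\tau^IX_+Q .
\end{equation}
There is also the insertion $-\Ht^\dagger(q\cdot\cJ_+/z)H+{\rm h.c.}$, with $\cJ_+^\mu=\overline U\gamma^\mu Y_u^\dagger Y_dD$. A Higgs loop with two insertions and one dressed propagator gives the first term of
\begin{equation}\label{eq:box}
\mathcal L=\T{f_B}\big(\cJ_0^2+\cJ^I\!\cdot\cJ^I+4\cJ_+\!\cdot\cJ_+^\dagger\big)+\big(\overline E\gamma_\mu Y_l^\dagger\widehat f_CY_lE\big)\cJ_0^\mu,\qquad h_B=-\frac{2\cP}d,\quad s_B=-\frac{\pi_4}2 .
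\end{equation}
The second term comes from one insertion into either Higgs line of Eq.~\eqref{eq:open}. This multiplies that expression by $-(l/x^2+q/z^2)\cdot\cJ_0$, so
\begin{equation}
h_C=\frac{\av{41}+\av{33}-5\av{32}+\av{22}}d=\frac{6+17\e-5\e^2-6\e^3}{3d},\qquad s_C=-\frac\e{3-\e}-\frac2d .
\end{equation}

\subsection{Four-fermion tensor operators}

A tensor structure needs at least two bosons on each fermion line. Suppose a line $\overline\psi\cdots\psi'$ absorbs a Higgs of momentum $q$ and emits a gauge boson. The tensor part of its tree amplitude is $Y(t_\psi+t_{\psi'})\,\gamma^\mu\!\wedge q/z$, where $\gamma^\mu\!\wedge q=\frac12[\gamma^\mu,\s q]$. Joining two such lines with $\cG$ gives $\cP/d$ times $\sigma^{\mu\nu}\ox\sigma_{\mu\nu}$. For quarks this is
\begin{equation}\label{eq:tensor}
\mathcal L=-\tfrac12\T{f_B}\,(t_Q+t_U)\cdot(t_Q+t_D)\;\epsilon_{ab}\big(\overline Q^a\sigma^{\mu\nu}Y_uU\big)\big(\overline Q^b\sigma_{\mu\nu}Y_dD\big).
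\end{equation}
The group factor is $4g_s^2T^A\ox T^A-\frac34g_2^2-\frac5{36}g_1^2$. The scalar part of the graph is proportional to $t_\psi-t_{\psi'}$ and has no color octet. For $\overline\ell\cdots E$ in place of $\overline Q\cdots D$, the group factor is $-(5g_1^2+3g_2^2)/4$, and the ordering in $\Op^{(3)}_{\ell equ}$ gives a further minus sign.

Now let $N$ lie on the line $E\to\ell\to N\to\ell$, which has three Higgs vertices, and take $k=l+q$.

First suppose that two of the Higgs fields are contracted with each other. The tree amplitude above is then replaced by $(F_\ell t_\ell+F_Et_E)\,\gamma^\mu\!\wedge q$, where
\begin{equation}\label{eq:Fl}
F_\ell=\frac{2\rho}{zx}-\frac{k\cdot q}{z^2x}+\frac{k\cdot l}{zx^2}+\frac{2\rho}{x^2}-F_0,\qquad F_E=\frac{k\cdot l}{zx}+F_0,\qquad F_0=\frac{l\cdot q}{zx}+\frac{2(d-2)\rho}x .
\end{equation}
The first two terms of $F_\ell$ are the self-energy of $\ell$, with the gauge boson inside it and outside it. The rest is the Yukawa vertex correction. In the order written, the gauge boson is on the outgoing $\ell$, the loop Higgs, the loop $\ell$ (the term $F_0$), and $E$. Closing the second loop gives $h=-\av{F/z^2}/d$, so that
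\begin{equation}
h_\ell=\frac1d\Big[\frac{1+6\e+2\e^2}3-\frac{1-\e}{2(1-2\e)}\Big],\quad s_\ell=\frac{1+\e}\delta-\frac{3\e}{2d},\qquad h_e=\frac{\e(1-\e)}{d(1-2\e)},\quad s_e=0 .
\end{equation}
In $C^{(3)}_{\ell equ}$ these multiply $-t_\ell\cdot(t_Q+t_U)=(5g_1^2+9g_2^2)/12$ and $-t_E\cdot(t_Q+t_U)=5g_1^2/6$.

Next suppose that all three Higgs lines end on the quark line. The lepton line and the Higgs propagators give $k\wedge l/(x^2z)$. The two contractions with the quark line add up to
\begin{equation}
2\epsilon_{ab}\;k\wedge l\;\Big[\frac{X_uY_u}{xz}+X_dY_u\Big(\frac1x+\frac1z\Big)\Big].
\end{equation}
Since $(k\wedge l)\ox(k\wedge l)\to-\Lambda\,\sigma^{\mu\nu}\ox\sigma_{\mu\nu}/[d(d-1)]$, the coefficients of $X_uY_u$ and $X_dY_u$ have
\begin{equation}
h_u=-\frac{2\lambda_{23}}d,\qquad h_d=-\frac{2(\lambda_{13}+\lambda_{22})}d,\qquad s_u=s_d=-\frac1{2d}.
\end{equation}

\subsection{$\psi^2XH$}\label{sec:dip}

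Let $(\phi,\psi',\chi)$ stand for $(\Ht,U,D)$ or $(H,D,U)$, and let $Y=Y_{\psi'}$. We choose the four operators of the class $\psi^2HD^2$ to be
\begin{equation}\label{eq:eomops}
\overline Q\psi'P^2\phi,\qquad\overline Q\phi\s P^2\psi',\qquad\overline Q\s P\phi\s P\psi',\qquad\overline Q\s P^2(\phi\psi').
\end{equation}
The EOMs turn none of them into a dipole. Their vertices with one gauge field vanish when $\phi$ has zero momentum and the other legs are on shell. In that configuration $\F=r\wedge A=2A\wedge p_1=-2A\wedge p_2=-2p_1\cdot A$, so the dipole coefficient can be read off directly.

The Yukawa vertex correction with a dressed Higgs is
\begin{equation}\label{eq:vertex}
X_\chi Y\,\av{\cG\,(\s q+\s p_2)^{-1}(\s q+\s p_1)^{-1}}.
\end{equation}
A gauge field on either fermion gives $-2\cP/d$ times the $\F$ of that fermion. On the Higgs line it gives $\av{\cG'/z+2\cG''/d}P^2=\e\cP P^2/(2-\e)$, with $P^2\to-\F$. The coefficient of $\overline Q(\cdots)\phi\psi'$ is thus
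\begin{equation}\label{eq:dipY}
X_\chi Y\big[\T{f_B}(2\F_\chi-\F_\phi)+\tfrac a6(\F_Q-\F_\chi)\big].
\end{equation}

In the Barr--Zee graphs only $\Theta^\mu P_\mu\phi$ of Eq.~\eqref{eq:theta} contributes. At zero Higgs momentum each of its two factors needs a gauge field. Hence both $A$ and $V$ attach to the lepton loop, in one of two orders. Write that loop as $\mathcal M\cdot V$, with $l=k+q$. To first order in $r$, its $\gamma_5$-even parts are
\begin{align}
\mathcal M_1&=\tau A_\perp-\frac2x\Big\{(l\cdot A)r-(l\cdot r)A-2(k\cdot r)\big[(k\cdot A)l+(l\cdot A)k-(l\cdot k)A\big]\Big\},\nonumber\\
\mathcal M_2&=-\zeta'\big[(q\cdot r)A-(q\cdot A)r\big].
\end{align}
In $\mathcal M_1$ the field $A$ acts on $\phi$ first, and in $\mathcal M_2$ the field $V$ does. Attaching $V$ to either quark gives
\begin{equation}
\frac{Y}{z\,(q-r)^2}\Big[-\frac{t_Q\,\s{\mathcal M}\s q}{(q+p_1)^2}+\frac{t_{\psi'}\,\s q\s{\mathcal M}}{(q-p_2)^2}\Big].
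\end{equation}
In units of $Y(t_Q+t_{\psi'})$, the term $\tau A_\perp$ contributes $3\cT\F/d$, and the terms linear in $r$ contribute $-\av{\mathcal M\wedge q/z^3}$. Labelling the two orders by $A$ and $V$, we obtain
\begin{equation}
h_A=\frac{3\cT+4(d-2)\lambda_{13}}d=-\frac{4\e^2(1-\e)}{d(1-2\e)},\qquad h_V=-\frac{2(1+\e)\cP}d,\qquad s_A=s_V=-\frac{\pi_4}2 .
\end{equation}

For the $\gamma_5$-odd trace we apply Larin's prescription~\cite{Larin} to $\s k\gamma_5$ on the heavy line. In the effective theory this means applying it at the tree-level dimension-six vertex. It keeps only the antisymmetric rank-three part of the light propagator, and it is gauge covariant and Hermitian. The result is $\mathcal M_n\cdot V=\frac12\tr[\gamma_5\s q\s V\s r\s A]\,o_n$, with
\begin{equation}
o_1=\frac1x\Big[\frac{l\cdot q}z-(d-2)\rho\Big],\qquad o_2=\frac1{x^2}\Big[\frac{l\cdot q}z-(d-4)\rho\Big].
\end{equation}
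The moments are $\av{o_1/z^2}=\e(1-\e)/[2(1-2\e)]$ and $\av{o_2/z^2}=\e(1+\e)/2$. After integration we use the four-dimensional identity $\frac14\gamma_\mu\gamma_\nu\tr[\gamma_5\gamma^\mu\gamma^\nu\s r\s A]=-2\F\gamma_5$. For $\psi'=U$ this gives $h=-4\av{o_n/z^2}/d$ and $s=0$. Both orders lead to the same function $f_5$. For $\psi'=D$ the loop is charge conjugated, and the sign reverses.

The Barr--Zee contribution is therefore
\begin{equation}\label{eq:BZ}
Y\Big[\big(g_1^2y_\phi(y_Q+y_{\psi'})+\tfrac34g_2^2\big)\T{f_A+f_V\pm2f_5}\,\F_\phi-g_2^2\T{f_V\pm f_5}\,\F_\phi^{\rm SU(2)}\Big],
\end{equation}
where $y$ denotes hypercharge and the upper sign holds for $U$.

\subsection{$\psi^2H^2D$}

The operator $\Op_{Hud}={\rm i}(\Ht^\dagger D_\mu H)(\overline U\gamma^\mu D)$ is antisymmetric in the isospin of its two Higgs fields. The SM quartic vertex therefore does not contribute. There are three sources.

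\paragraph{Quark Yukawa couplings.} By the EOM of $Q$, the $\s P^3$ term of Eq.~\eqref{eq:two} gives $\frac a{18}Y_u^\dagger X_+Y_d$. The last operator of Eq.~\eqref{eq:eomops}, with coefficient $\alpha_{\psi'}$, gives $Y_u^\dagger\alpha_D+\alpha_U^\dagger Y_d$. Here $\alpha_{\psi'}$ is the coefficient of $p_2^2$ when $\psi'$ and $\phi$ are on shell. Equation~\eqref{eq:vertex} gives $(4-d)K\cP/d\to-1/6$, so $\alpha_{\psi'}=-\frac a6X_\chi Y$. The sum is $-\frac a9Y_u^\dagger X_+Y_d$.

\paragraph{Gauge couplings.} Attach the gauge boson of Eq.~\eqref{eq:tau} to $Q$ or to $\psi'$. The terms bilinear in $p$ and $p_1$ give
\begin{equation}
\alpha_{\psi'}=-Y\big[t_Q\cdot t_\phi+(d-2)\,t_{\psi'}\cdot t_\phi\big]\cT/d .
\end{equation}
In the irreducible four-point graphs it attaches to the other singlet quark, which gives $-(d-1)g_1^2\cT/(2d)$ in total. Its attachment to the other Higgs line vanishes, because $q\cdot p_\perp=0$. The sum is $(g_1^2+3g_2^2)\T{f_g}Y_u^\dagger Y_d$, with
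\begin{equation}
h_g=-\cT/(2d),\qquad s_g=-\kappa_0/8 .
\end{equation}

\paragraph{Four-Higgs lepton loops.} Let two Higgs fields enter with momenta $\pm p$ and two leave with $\pm q$. To first order in $p$, write the isosinglet part of the loop as $\Phi(z)\,(q\cdot p)\,(\Ht^\dagger_{-p}H_p)(H_q^\dagger\Ht_{-q})$. The two contractions with the quark line give
\begin{equation}\label{eq:Phi}
C_{Hud}=-\frac4d\,Y_u^\dagger Y_d\int_q\frac{\Phi(z)}{z^2}.
\end{equation}
The loop containing $N$ and $E$ is $-\tr[P_{\rm L}\s k(\s k+\s p)^{-1}\s k^{-1}\s l^{-1}]$, with $l=k+q$. Hence $\Phi=2\,l\cdot q/(zx)$, and it contributes $\tr(Y_l^\dagger\widehat f_HY_l)\,Y_u^\dagger Y_d$ with
\begin{equation}
h_H=-s_H=4(1-\e)/d .
\end{equation}

Two loops contain two heavy neutrinos. Let $\mathsf H=Y_\nu^\dagger Y_\nu$, $\Delta_i=k^2-M_i^2$ and $\Delta_j=l^2-M_j^2$. Including the symmetry factor $1/2$ and the isospin factor $-1/2$, they are
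\begin{equation}
\frac{|\mathsf H_{ij}|^2}4\int_k\frac{\tr[P_{\rm L}\s k(\s k+\s p)^{-1}(\s l+\s p)\s l^{-1}]}{\Delta_i\,[(l+p)^2-M_j^2]}\bigg|_{l=k+q},\qquad
\frac{\mathsf H_{ij}^2}2\int_k\frac{M_iM_j}{k^2[(k+p)^2-M_i^2]\,\Delta_j}\bigg|_{k=l+q}.
\end{equation}
Expand both in $p$, and use the symmetry of $|\mathsf H_{ij}|^2$ in the first. They then reduce to the same integral:
\begin{align}
\Phi&=\sum_{ij}\Big(|\mathsf H_{ij}|^2+\frac{M_j}{M_i}\mathsf H_{ij}^2\Big)\varphi_{ij},\nonumber\\
\varphi_{ij}&=-\int_k\frac{M_i^2\,k\cdot q}{z\,k^2\Delta_i^2\Delta_j}\bigg|_{k=l+q}=R(M_i^2)-\frac1{M_i^2}\int_0^{M_i^2}{\rm d}u\,R(u).
\end{align}
Here $R(u)=\int_0^1{\rm d}y\,(\Sigma-z)^{-1}$ and $\Sigma=u/(1-y)+M_j^2/y$.

The function $\varphi_{ij}$ is finite and regular at $z=0$, so the only subtraction is $-\Phi(0)/\e$. After it, Eq.~\eqref{eq:Phi} maps $(\Sigma-z)^{-1}$ to $[\frac32+\ln(\mu^2/\Sigma)]/\Sigma$. Let $\omega_{ij}$ be the image of $\varphi_{ij}$, and put $r=M_i^2/M_j^2$. A Mellin--Barnes representation of the powers of $\Sigma$ makes the $y$ and $u$ integrals elementary:
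\begin{equation}
M_j^2\omega_{ij}=-\int_{{\rm Re}\,t=-1/2}\frac{{\rm d}t}{2\pi{\rm i}}\,\frac{\pi^2t^2\,r^t}{\sin^2\pi t}\Big[\psi(1+t)+\gamma_{\rm E}+\frac1{2(1+t)}+\frac{L_j}2\Big].
\end{equation}
Summing the residues for $r<1$, and continuing analytically to all $r>0$, gives
\begin{equation}\label{eq:omega}
\omega_{ij}=\frac1{M_j^2}\Big(r\frac\partial{\partial r}\Big)^2\left[\frac{{\rm Li}_2(1-r)+\frac12L_j\ln r}{1-r}+\frac{{\rm Li}_2(1-r)-\pi^2/6}{2r}\right],
\end{equation}
where $L_j$ is held fixed in the derivative.

\begin{table}[t]
\centering
\renewcommand\arraystretch{1.45}
\begin{tabular}{c|l||c|l||c|l}
\hline\hline
$f_j$&$-\frac19\LL-\frac8{27}L+\frac1{27}$&$f_C$&$\frac14\LL+\frac{13}{12}L-\frac1{36}$&$f_A$&$-\frac16L-\frac{23}{36}$\\
$f_\psi$&$-\frac19L+\frac1{18}$&$f_\ell$&$-\frac1{48}\LL+\frac1{18}L-\frac{319}{1728}$&$f_V$&$\frac16L+\frac19$\\
$f_\phi$&$\frac16\LL+\frac7{18}L$&$f_e$&$\frac14L+\frac5{16}$&$f_5$&$-\frac12L-\frac58$\\
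$f_E$&$\frac1{12}\LL+\frac59L-\frac7{24}$&$f_u$&$\frac1{16}\LL+\frac18L-\frac1{64}$&$f_g$&$-\frac1{24}\LL-\frac1{18}L+\frac{11}{864}$\\
$f_B$&$\frac16L-\frac1{18}$&$f_d$&$\frac1{16}\LL-\frac18L-\frac{21}{64}$&$f_H$&$\frac12\LL-\frac18$\\
\hline\hline
\end{tabular}
\caption{The renormalized functions from Eq.~\eqref{eq:ren}, with $\LL=L^2+\pi^2/3$.}
\label{tab:f}
\end{table}

\section{Warsaw Basis}\label{sec:warsaw}

We use $\s PQ=Y_u\Ht U+Y_dHD$, the corresponding EOMs of $U$ and $D$, and $D^\nu X^A_{\mu\nu}=g\sum\overline\psi\gamma_\mu T^A\psi+\cdots$. The omitted Higgs currents, and the Higgs EOM, feed only operators already present at one loop. Equation~\eqref{eq:tensor} is reduced with
\begin{equation}\label{eq:fierz}
(\overline\psi_1\sigma^{\mu\nu}\psi_2)(\overline\psi_3\sigma_{\mu\nu}\psi_4)=-4(\overline\psi_1\psi_2)(\overline\psi_3\psi_4)-8(\overline\psi_1\psi_4)(\overline\psi_3\psi_2),
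\end{equation}
which holds in four dimensions for right-handed $\psi_{2,4}$.

\subsection{Evanescent operators}

Before any Fierz transformation, the one-loop result of Ref.~\cite{ZZ} contains
\begin{equation}\label{eq:R}
\frac a3\Big(|\overline QY_uU|^2+|\overline QY_dD|^2+|\overline\ell Y_lE|^2\Big)-\frac12\Big[(\overline\ell\,\widehat1\,Y_lE)(\overline EY_l^\dagger\ell)+{\rm h.c.}\Big].
\end{equation}
Section~\ref{sec:green} applies when these operators are kept in scalar form. Replacing them by the vector operators of the Warsaw basis requires a finite shift. It equals the difference between the ultraviolet-divergent one-loop insertions of the two forms~\cite{evan}. For a scalar operator with coefficient $c$, three insertions affect our operators.
\begin{itemize}
\item Higgs exchange between two legs of equal chirality gives $-c/d$ for the scalar form and $-c(d-2)/(2d)$ for the vector form. The product of currents is shifted by $-c/4$ for each doublet component in the loop.
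\item Higgs exchange that leads to $\overline QU\overline QD$ gives $\frac c2(1\ox1+\sigma\ox\sigma/d)$ for the vector form. By Eq.~\eqref{eq:fierz} its octet part is $c(1-4/d)$, while the scalar form has none. So $C^{(8)}_{quqd}$ is shifted by $c/2$.
\item The vector form gives a dipole through $\gamma^\mu\F\gamma_\mu=(d-4)\F$. The electroweak dipoles are shifted by $-\frac32c\,\tr(X_{\psi'})Y(\F_Q+\F_{\psi'})$. Up to the color factor, this is the quark analogue of Eq.~(2.10) of Ref.~\cite{evan}.
\end{itemize}
The penguin insertions of the two forms agree, since the propagator at coincident points is a pure vector. Evanescent four-$\ell$ operators cannot produce any of the twenty operators at one loop.

Below, $\eta=1$ gives the Warsaw basis, and $\eta=0$ gives the basis that retains Eq.~\eqref{eq:R}.

\subsection{Dimension-six operators}

Write $(A\ox B)_{prst}=A_{pr}B_{st}$ and $(A\tx B)_{prst}=A_{pt}B_{sr}$. The terms containing $j_\mu$ combine into the matrices
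\begin{align}
B_Q&=\tfrac13\T{f_\psi}(2X_u-X_d)-\tfrac12\T{f_\phi}X_-+\tfrac1{12}g_1^2\T{f_j},&S_Q&=\T{f_\psi}X_+,\nonumber\\
B_U&=\T{\tfrac13f_\psi+f_\phi}X'_u+\tfrac13g_1^2\T{f_j},&S_U&=2\T{f_\psi}X'_u,\nonumber\\
B_D&=\T{\tfrac13f_\psi-f_\phi}X'_d-\tfrac16g_1^2\T{f_j},&S_D&=2\T{f_\psi}X'_d,\nonumber\\
B_E&=-\T{f_\psi+f_\phi}X'_l-Y_l^\dagger\widehat f_EY_l-\tfrac12g_1^2\T{f_j},&A_Q&=\T{f_\phi}X_++\tfrac12g_2^2\T{f_j}.
\end{align}
We also define
\begin{gather}
Z_E=Y_l^\dagger\widehat f_CY_l-2\T{f_B}X'_l,\qquad Z_Q=\frac{\eta a}{24}(X_u\ox X_u+X_d\ox X_d),\nonumber\\
Z_R=\Big(4\T{f_B}-\frac{\eta a}3\Big)(Y_u^\dagger Y_d)\tx(Y_d^\dagger Y_u).
\end{gather}
The following coefficients are our main result. Each is to be multiplied by $(16\pi^2)^{-2}$. Coefficients of operators with identical fields have not been symmetrized in flavor.

\begin{itemize}
\item $X^3$
\begin{equation}
C_W=-\frac{g_2^3}{54}\,\tr\big(Y_\nu M^{-2}Y_\nu^\dagger\big).
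\end{equation}

\item $\psi^2H^2D$
\begin{align}
C_{Hud}=Y_u^\dagger\Big[&-\frac a9X_++(g_1^2+3g_2^2)\T{f_g}+\tr\big(Y_l^\dagger\widehat f_HY_l\big)\nonumber\\
&+\sum_{ij}\Big(|\mathsf H_{ij}|^2+\frac{M_j}{M_i}\mathsf H_{ij}^2\Big)\omega_{ij}\Big]Y_d .\label{eq:Hud}
\end{align}

\item $\psi^2XH$, from Eqs.~\eqref{eq:two}, \eqref{eq:dipY} and \eqref{eq:BZ}
\begin{align}
C_{uG}&=\frac{g_s}{36}\big(3aX_u+\T{6L-1}X_d\big)Y_u,\\
C_{dG}&=\frac{g_s}{36}\big(3aX_d+\T{6L-1}X_u\big)Y_d,\\
C_{uW}&=\frac{g_2}{144}\big(-aX_u+\T{7-6L}X_d-18\eta a\,\tr X_u\nonumber\\&\qquad\qquad+g_1^2\T{15L+\tfrac{80}3}-g_2^2\T{15L+\tfrac{59}2}\big)Y_u,\\
C_{dW}&=\frac{g_2}{144}\big(-aX_d+\T{7-6L}X_u-18\eta a\,\tr X_d\nonumber\\&\qquad\qquad-g_1^2\T{3L+\tfrac{13}6}+g_2^2\T{3L-7}\big)Y_d,\\
C_{uB}&=\frac{g_1}{432}\big(9aX_u+\T{13-6L}X_d-90\eta a\,\tr X_u+(9g_2^2-5g_1^2)\T{9L+16}\big)Y_u,\\
C_{dB}&=\frac{g_1}{432}\big(3aX_d+\T{30L-17}X_u+18\eta a\,\tr X_d+(9g_2^2-g_1^2)\T{9L+\tfrac{13}2}\big)Y_d .
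\end{align}

\item Four-quark
\begin{align}
C_{qq}^{(1)}&=\tfrac16g_1^2B_Q\ox1+g_s^2\big(\tfrac14S_Q\tx1-\tfrac16S_Q\ox1\big)+\tfrac14\T{f_B}X_-\ox X_--Z_Q,\\
C_{qq}^{(3)}&=\tfrac14g_2^2A_Q\ox1+\tfrac14g_s^2S_Q\tx1+\tfrac14\T{f_B}X_+\ox X_+-Z_Q,\\
C_{uu}&=\tfrac23g_1^2B_U\ox1+g_s^2\big(\tfrac12S_U\tx1-\tfrac16S_U\ox1\big)+\big(\T{f_B}-\tfrac{\eta a}6\big)X'_u\ox X'_u,\\
C_{dd}&=-\tfrac13g_1^2B_D\ox1+g_s^2\big(\tfrac12S_D\tx1-\tfrac16S_D\ox1\big)+\big(\T{f_B}-\tfrac{\eta a}6\big)X'_d\ox X'_d,\\
C_{ud}^{(1)}&=\tfrac13g_1^2\big(1\ox2B_D-B_U\ox1\big)-2\T{f_B}X'_u\ox X'_d+\tfrac13Z_R,\\
C_{ud}^{(8)}&=g_s^2\big(S_U\ox1+1\ox S_D\big)+2Z_R,\\
C_{quqd}^{(8)}&=\T{f_B}\Big[8g_s^2\,Y_u\ox Y_d+\big(\tfrac{16}3g_s^2+6g_2^2+\tfrac{10}9g_1^2\big)Y_d\tx Y_u\Big]\nonumber\\
&\quad+\tfrac{\eta a}6\big[(X_uY_d)\tx Y_u+Y_d\tx(X_dY_u)\big].
\end{align}

\item Four-lepton
\begin{equation}
C_{ee}=-g_1^2B_E\ox1+\Big[\big(\T{f_B}-\tfrac{\eta a}6\big)X'_l-Y_l^\dagger\big(\widehat f_C-\tfrac\eta2\widehat1\big)Y_l\Big]\ox X'_l .
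\end{equation}

\item Semileptonic
\begin{align}
C_{eu}&=g_1^2\big(\tfrac23B_E\ox1-1\ox B_U\big)+Z_E\ox X'_u,\\
C_{ed}&=-g_1^2\big(\tfrac13B_E\ox1+1\ox B_D\big)-Z_E\ox X'_d,\\
C_{qe}&=g_1^2\big(1\ox\tfrac16B_E-B_Q\ox1\big)-\tfrac12X_-\ox Z_E,\\
C_{\ell equ}^{(3)}&=\Big[-\frac{5g_1^2+3g_2^2}8\T{f_B}+\frac{5g_1^2+9g_2^2}{12}\widehat f_\ell+\frac{5g_1^2}6\widehat f_e\Big]Y_l\ox Y_u\nonumber\\
&\quad+\widehat f_uY_l\ox X_uY_u+\widehat f_dY_l\ox X_dY_u .
\end{align}
\end{itemize}

The calculation admits several checks.
\begin{enumerate}
\item The functions $h$ and $s$ are computed separately, and $s_0=-h_0$ holds in every case.
\item The soft limits reproduce Ref.~\cite{ZZ}. The finite parts of $I\pi_4$ and $I\kappa_0$ are $1/3$ and $-(5+6L)/9$, which are its $G_{DH}$ and $4G_{BDH}/g_1$. At $q\to0$, Eq.~\eqref{eq:Fl} agrees with its lepton penguin, with $C^{(1)}_{\ell equ}$, and with the dipole coefficients $g_1/24$ and $5g_2/24$ of Refs.~\cite{ZZ,ZZdip}.
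\item The $f^3$ term of Eq.~\eqref{eq:Omega} vanishes at $d=4$. This is required, since no other operator mixes into $\Op_W$ at one loop.
\item The soft terms agree with the following entries of the one-loop RGEs~\cite{RGE}, evaluated on the coefficients of Ref.~\cite{ZZ} (for the $Y_\nu^4$ terms, at equal masses):
\begin{align*}
\dot C_{Hud}&\supset(2C_{H\Box}-C_{HD}+2C_{Hu})Y_u^\dagger Y_d-2Y_u^\dagger Y_dC_{Hd},&
\dot C^{(3)}_{\ell equ}&\supset\tfrac18(5g_1^2+3g_2^2)C^{(1)}_{\ell equ}.
\end{align*}
\end{enumerate}

\subsection{Simplified results}

For $M_i=M=\mu$, one sets $L=0$ and $\LL=\pi^2/3$ in Table~\ref{tab:f}. Equation~\eqref{eq:omega} becomes $M^2\omega_{ij}=\frac{13}{18}-\frac{\pi^2}{12}$. For example,
\begin{align}
C_W&=-\frac{g_2^3\,\tr\mathsf H}{54M^2},\qquad C_{uG}=\frac{g_s\tr\mathsf H}{36M^2}(3X_u-X_d)Y_u,\\
C_{Hud}&=\frac1{M^2}Y_u^\dagger\Big\{\Big[(g_1^2+3g_2^2)\Big(\frac{11}{864}-\frac{\pi^2}{72}\Big)-\frac{X_+}9\Big]\tr\mathsf H+\Big(\frac{\pi^2}6-\frac18\Big)\tr\big(Y_\nu^\dagger X_lY_\nu\big)\nonumber\\
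&\hspace{2cm}+\Big(\frac{13}{18}-\frac{\pi^2}{12}\Big)\tr\big(\mathsf H\mathsf H+\mathsf H\mathsf H^{\rm T}\big)\Big\}Y_d .
\end{align}

For unequal masses, the sum over $i,j$ in Eq.~\eqref{eq:Hud} is complex. Its imaginary part is
\begin{equation}
\sum_{i<j}\frac{{\rm Im}\,\mathsf H_{ij}^2}{M_iM_j}\big(M_j^2\omega_{ij}-M_i^2\omega_{ji}\big)\simeq\Big(\frac{\pi^2}6-\frac53\Big)\sum_{i<j}\frac{{\rm Im}\,\mathsf H_{ij}^2}{M_iM_j}\ln\frac{M_i^2}{M_j^2},
\end{equation}
where the last form holds to first order in the mass splittings. This quantity does not depend on $\mu$, because the coefficient of $L_j$ in $M_j^2\omega_{ij}$ is invariant under $r\to1/r$. It therefore cannot be inferred from the RGEs. The invariants ${\rm Im}\,\mathsf H_{ij}^2$ are those that govern unflavored leptogenesis~\cite{FY}. They thus induce a CP-violating right-handed coupling of the $W$ boson to quarks, although it is suppressed by two loop factors and two quark Yukawa couplings.

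\section{Summary}\label{sec:sum}

We have derived the leading Wilson coefficients of twenty dimension-six operators that the type-I seesaw model first generates at two loops. They are expressed through fifteen polynomials in $\ln(\mu^2/M_i^2)$ and one dilogarithmic function of two masses. Together with Ref.~\cite{ZZ}, this gives the leading coefficient of 51 operators of the Warsaw basis, including every baryon-number-conserving operator that contains fermions.

The finite terms refer to the scheme stated in Secs.~\ref{sec:frame}, \ref{sec:dip} and \ref{sec:warsaw}. To combine them with the two-loop RGEs of Ref.~\cite{RGE6}, one must translate them to the operator basis and $\gamma_5$ prescription used there. The formulas hold at fixed order for any heavy spectrum, but a strong mass hierarchy calls for resummation by sequential decoupling. A complete two-loop matching would also need the corrections to the 31 one-loop coefficients and to the couplings of lower dimension, as well as the three CP-odd electroweak operators.

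\end{document}
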